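\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\spdim}{spdim}
\DeclareMathOperator{\pdim}{pdim}

\begin{document}

\title[Stanley depth under polarization: a short proof]{A short proof of the polarization theorem for Stanley depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E40; Secondary: 13C15, 13F55.}
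\keywords{Monomial ideal; Stanley depth; meet-preserving map; polarization; lcm-lattice.}

\begin{abstract}
Let $J\subsetneq I$ be monomial ideals with polarizations $J^p\subsetneq I^p$. Ichim, Katth\"an and Moyano-Fern\'andez settled a conjecture of Herzog by proving that
\[
\sdepth I/J-\depth I/J=\sdepth I^p/J^p-\depth I^p/J^p.
\]
We deduce this from one elementary lemma on meet-preserving maps of exponent vectors: each of the two modules is a preimage of the other under such a map. The lemma also gives a short proof of the same authors' theorem on lcm-lattices, and it extends the formula to multigraded modules.
\end{abstract}

\maketitle

\section{Introduction}

The Stanley depth goes back to a conjecture of Stanley from 1982 \cite{St}, which predicted that it is never smaller than the depth. The conjecture was disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM}, but the two invariants do respond in the same way to many operations on monomial ideals.

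Polarization is a basic example. Ahmad \cite{A} showed that Stanley's inequality passes from a Cohen--Macaulay monomial quotient ring to its polarization. Herzog \cite[Conjecture 62]{H} conjectured that, for every monomial quotient ring, polarization leaves the difference of the two invariants unchanged. This was proved in the following stronger form, which reduces Stanley's inequality for quotients of monomial ideals to the squarefree case.

\begin{theorem}[Ichim, Katth\"an, Moyano-Fern\'andez {\cite[Corollary 4.4]{IKM}}]\label{thm:intro}
Let $\KK$ be a field and let $J\subsetneq I\subseteq\KK[X_1,\ldots,X_n]$ be monomial ideals with polarizations $J^p$ and $I^p$. Then
\[
\sdepth I/J-\depth I/J=\sdepth I^p/J^p-\depth I^p/J^p.
\]
\end{theorem}

The proof in \cite{IKM} adds one variable at a time and treats the two inequalities for the Stanley depth differently. One is obtained by taking preimages of the interval partitions of Herzog, Vladoiu and Zheng \cite{HVZ}. For the other, harder one, Stanley spaces are pushed forward and enlarged. One must then show that their sum is direct, that it lies in the polarized module, and, by means of a regular element and a Hilbert series computation, that it is the whole module. The same authors later generalized the theorem to maps of lcm-lattices \cite{IKM2}, combining tools from \cite{IKM} with a structure theory for labeled lattices.
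\medskip

In the proof given here, \emph{both} inequalities come from taking preimages, and the preimage of a partition is automatically a partition. Only the dimensions of the parts have to be controlled. Lemma \ref{lem:main} does this for every map that preserves meets, and it takes care of the depth as well. Characteristic posets, induction on polarization steps, regular elements and Hilbert series are not needed. The only results we quote are the existence of graded minimal free resolutions and the Auslander--Buchsbaum formula.
\medskip

Several ingredients are due to others. Stanley depths are compared by means of preimages in \cite[Proposition 3.3]{IKM}, and earlier by Seyed Fakhari \cite[Theorem 2.1]{SF}. The closest precursors of our lemma are \cite[Theorem 3.7]{IKM}, on maps that preserve both joins and meets, and the treatment of $(a,b)\mapsto\min(a,b)$ in \cite[Proposition 5.2]{IKM}. The counting step in the lemma amounts to Cimpoea\c{s}'s bound $\sdepth R/I\geq n-c$ for an ideal with $c$ monomial generators \cite[Proposition 1.2]{C}. The description of polarization as a pullback along the map $\psi$ of Section \ref{sec:pol} is due to Yanagawa \cite[Section 4]{Y}, following a construction of Brun and Fl\o ystad \cite{BF}. He uses it to compute the depth \cite[Lemma 4.2]{Y} (see also \cite{BH2}), and our argument for the depth is a variant of his. Our contribution is the observation that preserving meets is enough for the Stanley depth, so that $\psi$, which in general does not preserve joins, yields the harder inequality.
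\medskip

Section \ref{sec:pre} recalls the definitions. The lemma is proved in Section \ref{sec:maps}, and Theorem \ref{thm:intro} in Section \ref{sec:pol}. Section \ref{sec:further}, which is not needed for that proof, treats lcm-lattices and multigraded modules. Our reference for commutative algebra is \cite{BH}.

\section{Prerequisites}\label{sec:pre}

Throughout, $R=\KK[X_1,\ldots,X_n]$ carries the fine grading by $\NN^n$, where $0\in\NN$. We order $\NN^n$ componentwise, and write $\wedge$ (meet) and $\vee$ (join) for the componentwise minimum and maximum. The unit vectors are $e_1,\ldots,e_n$. For a monomial ideal $I$ we put
\[
E(I):=\{a\in\NN^n : X^a\in I\}.
\]

Let $M\neq0$ be a finitely generated $\NN^n$-graded $R$-module. A \emph{Stanley decomposition} of $M$ is a finite decomposition $M=\bigoplus_i m_i\KK[Z_i]$ as a graded vector space, where $m_i$ is homogeneous, $Z_i$ is a set of variables, and the \emph{Stanley space} $m_i\KK[Z_i]$ is free of rank one over $\KK[Z_i]$. The \emph{Stanley depth} $\sdepth M$ is the largest possible value of $\min_i|Z_i|$. As in \cite{IKM2}, we set $\spdim M:=n-\sdepth M$. The Auslander--Buchsbaum formula states that $\pdim M=n-\depth M$, so
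\begin{equation}\label{eq:AB}
\sdepth M-\depth M=\pdim M-\spdim M.
\end{equation}

A \emph{box} in $\NN^n$ is a product of $n$ sets, each of which is a singleton $\{k\}$ or a ray $\{k,k+1,\ldots\}$. Its \emph{codimension} is the number of singleton factors. The boxes of codimension $0$ are the \emph{orthants} $a+\NN^n$. The exponents of the monomials in $X^a\KK[Z]$ form a box of codimension $n-|Z|$, and every box arises in this way. Since the homogeneous elements of $I/J$ are scalar multiples of monomials, the definition of Stanley depth reads as follows:
\begin{quote}
$\spdim I/J$ is the least $c$ such that $E(I)\setminus E(J)$ is a finite disjoint union of boxes of codimension at most $c$.
\end{quote}
The empty set counts as a union of no boxes.
\medskip

To polarize $J\subsetneq I$, fix any $g\in\NN^n$ such that the minimal generators of both ideals divide $X^g$. Let $R^p$ be the polynomial ring in the $N:=g_1+\dots+g_n$ variables $X_{jk}$ with $1\leq j\leq n$ and $1\leq k\leq g_j$. The \emph{polarization} $I^p\subseteq R^p$ is obtained by replacing each minimal generator $X^u$ of $I$ with $\prod_{j=1}^n X_{j1}X_{j2}\cdots X_{ju_j}$, and likewise for $J^p$. This replacement respects divisibility, so any other generating set consisting of divisors of $X^g$ gives the same ideal.

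\section{Poset maps preserving meets}\label{sec:maps}

\begin{definition}
A map $f:\NN^m\to\NN^n$ \emph{preserves meets} if $f(b\wedge b')=f(b)\wedge f(b')$ for all $b,b'\in\NN^m$.
\end{definition}

Such a map is monotonic, because $b\leq b'$ gives $f(b)=f(b)\wedge f(b')$.

\begin{lemma}\label{lem:main}
Let $f:\NN^m\to\NN^n$ preserve meets.
\begin{enumerate}
\item The preimage of an orthant is empty or an orthant.
\item The preimage of a box of codimension $c$ is a finite disjoint union of boxes of codimension at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The preimage $U$ is closed upwards and closed under meets. If it is not empty, let $u$ be a minimal element. For $b\in U$ we have $u\wedge b\in U$, hence $u\leq b$. So $U=u+\NN^m$.

(2) A box of codimension $c$ with least element $a$ is obtained from $a+\NN^n$ by removing $c$ orthants, namely $a+e_j+\NN^n$ for each position $j$ of a singleton factor. By (1), its preimage is empty or is the intersection of one orthant with the complements of at most $c$ orthants.

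Sort the points $b$ outside an orthant $u+\NN^m$ by the first index $i$ with $b_i<u_i$ and by the value of $b_i$. This partitions the complement into the boxes
\[
\{b\in\NN^m : b_1\geq u_1,\ \ldots,\ b_{i-1}\geq u_{i-1},\ b_i=t\},\qquad 1\leq i\leq m,\quad 0\leq t<u_i,
\]
of codimension $1$. Hence the preimage is a finite disjoint union of sets, each of which is the intersection of an orthant with at most $c$ boxes of codimension $1$. Such an intersection is empty or a box with at most $c$ singleton factors.
\end{proof}

We now translate the lemma into algebra. Let $R'$ be a polynomial ring over $\KK$ in $m$ variables.

\begin{proposition}\label{prop:compare}
Let $J\subsetneq I\subseteq R$ and $J'\subsetneq I'\subseteq R'$ be monomial ideals. Suppose that $f:\NN^m\to\NN^n$ preserves meets and satisfies
\[
E(I')=f^{-1}(E(I)),\qquad E(J')=f^{-1}(E(J)).
\]
Then $\spdim I'/J'\leq\spdim I/J$ and $\pdim I'/J'\leq\pdim I/J$.
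\end{proposition}

\begin{proof}
The preimage of a partition of $E(I)\setminus E(J)$ is a partition of $E(I')\setminus E(J')$, so the first inequality follows from Lemma \ref{lem:main}(2).

For an $\NN^n$-graded $R$-module $M$, define an $\NN^m$-graded $R'$-module $f^*M$ by $(f^*M)_b:=M_{f(b)}$. For $b\leq b'$, the monomial $X^{b'-b}$ of $R'$ acts on this component as
\[
X^{f(b')-f(b)}:M_{f(b)}\longrightarrow M_{f(b')}.
\]
The functor $f^*$ is exact, since exactness is checked degree by degree. Sending $X^{f(b)}\in(f^*R)_b$ to $X^b$ identifies $f^*R$ with $R'$. For each monomial ideal $Q\subseteq R$, it identifies $f^*Q$ with the monomial ideal whose exponent set is $f^{-1}(E(Q))$. Hence $f^*(I/J)\cong I'/J'$. Moreover, by Lemma \ref{lem:main}(1), $f^*$ takes the free module $R(-a)\cong(X^a)$ to zero or to a principal ideal, and so to a free module. Applying $f^*$ to the graded minimal free resolution of $I/J$ therefore gives a free resolution of $I'/J'$ that is no longer.
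\end{proof}

\section{Application to polarization}\label{sec:pol}

\begin{theorem}\label{thm:main}
For all monomial ideals $J\subsetneq I\subseteq R$ we have
\[
\spdim I^p/J^p=\spdim I/J\qquad\text{and}\qquad\pdim I^p/J^p=\pdim I/J.
\]
\end{theorem}

\begin{proof}
Index the coordinates of $\NN^N$ like the variables of $R^p$. Define $\phi:\NN^n\to\NN^N$ and $\psi:\NN^N\to\NN^n$ by
\begin{align*}
\phi(a)_{jk}&:=\begin{cases}1&\text{if }k\leq a_j,\\0&\text{otherwise,}\end{cases}\\
\psi(b)_j&:=\max\{k : 0\leq k\leq g_j\text{ and }b_{j1},\ldots,b_{jk}\geq1\}.
\end{align*}
Both maps preserve meets, because the minimum of two numbers reaches a given bound exactly when both numbers do. For $u\in\NN^n$ with $u\leq g$, the polarization of $X^u$ is $X^{\phi(u)}$, and the definitions give
\[
\phi(u)\leq b\iff u\leq\psi(b),\qquad\qquad u\leq a\iff\phi(u)\leq\phi(a)
\]
for all $b\in\NN^N$ and $a\in\NN^n$. Letting $X^u$ run through the minimal generators of $I$, we obtain
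\[
E(I^p)=\psi^{-1}(E(I)),\qquad\qquad E(I)=\phi^{-1}(E(I^p)).
\]
The same holds for $J$, and in particular $J^p\subsetneq I^p$. Now apply Proposition \ref{prop:compare} once to $\psi$ and once to $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Combine Theorem \ref{thm:main} with \eqref{eq:AB}.
\end{proof}

The one-step version \cite[Theorem 4.3]{IKM} follows too. The \emph{$1$-step polarization} $I^1\subseteq R[Y]$ with respect to a variable, say $X_n$, arises by multiplying with $Y/X_n$ those minimal generators of $I$ that are divisible by $X_n^2$.

\begin{corollary}
We have $\sdepth I^1/J^1=\sdepth I/J+1$, and the same formula holds for the depth.
\end{corollary}

\begin{proof}
Choose $g$ with $g_n\geq2$, and polarize $I^1$ and $J^1$ with respect to the vector $(g_1,\ldots,g_{n-1},g_n-1,1)$. The factor $X_n^t$ of a minimal generator of $I$ or $J$ then becomes the product of the first $t$ variables in the list $X_{n1},Y_1,X_{n2},\ldots,X_{n,g_n-1}$. So $I^1/J^1$ and $I/J$ have the same polarization up to the names of the variables. By Theorem \ref{thm:main} they have the same $\spdim$ and the same $\pdim$, while $R[Y]$ has one variable more than $R$.
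\end{proof}

\begin{remark}
The preimages under $\psi$ are easy to write down. A Stanley space $X^a\KK[Z]$ of $I/J$ contributes nothing unless $a\leq g$. In that case it contributes the single Stanley space $X^{\phi(a)}\KK[Z']$, where $Z'$ omits just the variables $X_{j,a_j+1}$ with $X_j\notin Z$ and $a_j<g_j$. For example, with $g=(2,1)$, the decomposition $\KK[x,y]/(x^2,xy)=\KK[y]\oplus x\KK$ becomes
\[
\KK[x_1,x_2,y_1]/(x_1x_2,x_1y_1)=\KK[x_2,y_1]\oplus x_1\KK[x_1].
\]
\end{remark}

\section{Further applications to lcm-lattices and modules}\label{sec:further}

A variant of $\psi$ proves the main result of \cite{IKM2} (Theorem 4.5 there), which we state in terms of exponents. The assertion on the projective dimension goes back to Gasharov, Peeva and Welker \cite[Theorem 3.3]{GPW}; for quotients $I/J$ see also \cite{IKM2}.

\begin{proposition}
Let $n\geq1$, let $L\subset\NN^n$ be finite and closed under joins, and let $\delta:L\to\NN^m$ satisfy $\delta(u\vee v)=\delta(u)\vee\delta(v)$. Let $J\subsetneq I\subseteq R$ be ideals generated by monomials with exponents in $L$, and let $J',I'\subseteq R'$ be obtained by replacing each of these generators $X^u$ with $X^{\delta(u)}$. Then $J'\subseteq I'$, and if $J'\neq I'$, then
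\[
\spdim I'/J'\leq\spdim I/J\qquad\text{and}\qquad\pdim I'/J'\leq\pdim I/J.
\]
\end{proposition}

\begin{proof}
Multiplying $I$ and $J$ by $X_1\cdots X_n$ only shifts the grading of $I/J$. So we may translate $L$ and assume that its elements have positive coordinates. Let $g$ be the greatest element of $L$. For $1\leq j\leq n$ and $1\leq k\leq g_j$ put
\[
w_{jk}:=\bigwedge\{\delta(v) : v\in L,\ v_j\geq k\},
\]
and define $f:\NN^m\to\NN^n$ by
\[
f(b)_j:=\max\{k : 0\leq k\leq g_j\text{ and }w_{j1},\ldots,w_{jk}\leq b\}.
\]
This map preserves meets for the same reason as $\psi$. By Proposition \ref{prop:compare}, it suffices to show that $\delta(u)\leq b$ is equivalent to $u\leq f(b)$ for $u\in L$ and $b\in\NN^m$.

If $\delta(u)\leq b$, then $w_{jk}\leq\delta(u)\leq b$ for all $k\leq u_j$, so $u\leq f(b)$. Conversely, let $u\leq f(b)$ and fix a coordinate $i$ of $\NN^m$. For each $j$ we have $w_{ju_j}\leq b$, so some $v^j\in L$ satisfies $v^j_j\geq u_j$ and $\delta(v^j)_i\leq b_i$. Then $u\leq v^1\vee\dots\vee v^n$, and therefore $\delta(u)_i\leq\max_j\delta(v^j)_i\leq b_i$.
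\end{proof}

Finally we pass from $I/J$ to modules. A finitely generated $\NN^n$-graded module $M$ is \emph{positively $g$-determined} \cite{M} if $X_j:M_a\to M_{a+e_j}$ is bijective whenever $a_j\geq g_j$. Its polarization in the sense of \cite[Section 4]{Y} is $M^p:=\psi^*M$.

\begin{proposition}
If $M\neq0$ is positively $g$-determined, then
\[
\sdepth M-\depth M=\sdepth M^p-\depth M^p.
\]
\end{proposition}

\begin{proof}
We have $\psi(\phi(a))=a\wedge g$, so the maps $X^{a-(a\wedge g)}:M_{a\wedge g}\to M_a$ form an isomorphism $\phi^*M^p\cong M$. By \eqref{eq:AB}, it is enough to prove the following for every finitely generated $\NN^n$-graded module $M$ and every meet-preserving $f$ with $f^*M\neq0$: the module $f^*M$ is finitely generated, $\pdim f^*M\leq\pdim M$, and $\spdim f^*M\leq\spdim M$.

The first two claims follow by applying $f^*$ to the minimal free resolution of $M$, as in Proposition \ref{prop:compare}. For the third, take a Stanley decomposition $M=\bigoplus_i m_i\KK[Z_i]$ attaining $\sdepth M$. Let $B_i$ be the box of degrees of the $i$-th summand. The elements
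\[
m_{i,b}:=X^{f(b)-\deg m_i}\,m_i\in(f^*M)_b,\qquad b\in f^{-1}(B_i),
\]
form a $\KK$-basis of $f^*M$, and $X^{b'-b}m_{i,b}=m_{i,b'}$ for $b\leq b'$ in $f^{-1}(B_i)$. Hence, for each box $C\subseteq f^{-1}(B_i)$, the elements $m_{i,b}$ with $b\in C$ span a Stanley space whose set of degrees is $C$. Partitioning each $f^{-1}(B_i)$ by Lemma \ref{lem:main}(2) gives the required Stanley decomposition of $f^*M$.
\end{proof}

\end{document}
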